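# A short proof of the (2+ε)-approximation for unsplittable Euclidean vehicle routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandoni, Mathieu and Zhou gave a polynomial-time $(2+\varepsilon)$-approximation for unsplittable capacitated vehicle routing in the Euclidean plane. We give a short, self-contained proof of their theorem. Its core is one linear program of constant size, in which every vehicle collects all of its small demands from a single stretch of one traveling salesman tour. We round every variable up and load the vehicles greedily.

## 1. Introduction

An instance consists of a depot $O$, taken as the origin of the plane, and $n$ terminals $v$ with demands $d(v)\in(0,1]$. A *tour* $T$ is a sequence of terminals, traversed from $O$ and back to $O$. Its length is $\ell(T)$. A *solution* is a set of tours containing every terminal exactly once. It is *feasible* if every tour has total demand at most $1$. Let $\mathrm{opt}$ be the least total length of a feasible solution.

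**Theorem** (Grandoni, Mathieu and Zhou [10]). *For every fixed $\varepsilon>0$, a feasible solution of length at most $(2+\varepsilon)\,\mathrm{opt}$ can be found in deterministic polynomial time.*

### Previous work

Tour partitioning [2, 11], combined with the approximation scheme for Euclidean TSP [3, 14], gives ratio $3+\varepsilon$. Blauth, Traub and Vygen [6] improved this slightly, and Friggstad, Mousavi, Rahgoshay and Salavatipour [9] improved it to $2.694$. The ratio $2+\varepsilon$ of [10] is the best I know of, and I know of no simpler proof of it than the original. A ratio below $3/2$ is NP-hard, by a reduction from bin packing.

For equal demands, Sitters [15] gave an approximation scheme with running time $n^{O_\varepsilon(\log\log n)}$. A polynomial-time scheme for Euclidean capacitated vehicle routing was recently announced in [8]. I have not been able to consult its full text, and nothing here depends on it.

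### What is new

The contribution is a simpler proof of the same ratio. Like [10], we first make all distances to the depot comparable and then distinguish bounded from large total demand. Large total demand is the main case. For it, [10] does the following:

1. It builds a separate approximation scheme for big demands.
2. It computes a TSP tour in each Voronoi cell of a polar grid, and bounds these tours by an inequality of Karp [12].
3. It clusters the small terminals into artificial big ones.
4. It assigns the clusters to optimal tours by the Assignment Lemma of Becker and Paul [5], which overloads the tours.
5. It repairs the overloaded tours by the partitioning theorem of Altinkemer and Gavish [2].

We replace these five steps by one TSP tour and one linear program (Lemma 3). The key observation is that a vehicle may take *all* of its small demand from *one* place. If each optimal tour chooses that place at random, in proportion to the small demand it serves there, then every place is offered enough room in expectation. A linear program needs no more than that.

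For bounded total demand we follow the idea sketched in [10], with a shorter repair step. Both cases use the same dynamic program in the style of Arora. Sections 2–4 prove the theorem from this standard tool, and Section 5 proves the tool itself, without portals. No result from the literature is used as a black box.

### Borrowed ideas

The reduction to comparable distances goes back to [1], and the proof by random rings is that of Sitters [15]. Linear grouping and rounding up a configuration LP come from bin packing [7]. Linear programs over tours or tour types also appear in [9, 15]. Averaging in proportion to demand underlies the radial lower bound of [11]. Section 5 uses Arora's method [3], its extension to several tours [4], and the idea from [13] of charging a crossing by its distance to the next one.

### Conventions

Fix an integer $q\ge2$ and put $\delta=1/q$. A *constant* depends only on $q$. We write $|uv|$ for distance, $|v|=|Ov|$, and $D$ for the total demand. Terminals at $O$ are served for free and discarded.

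As usual, we treat lengths as exact. They enter our optimizations only as nonnegative costs, so computing them with relative error $\delta$ would lose only another factor $1+O(\delta)$.

## 2. Two standard tools

Put $\Lambda=3^q$ and $R=5\Lambda$. An instance with $n$ terminals is *normal* if its terminals are distinct points of the lattice $(\delta^3/n^2)\mathbb Z^2$ and satisfy $1\le|v|\le R$. In a normal instance every nonempty tour has length at least $2$, so

$$\mathrm{opt}\ge 2D. \tag{1}$$

**Lemma 1.** *A polynomial-time $\beta$-approximation for normal instances gives a polynomial-time $(1+4\delta)\beta$-approximation for all instances.*

*Proof.* Let $\rho=\Lambda^\theta$, with $\theta$ uniform in $[0,1)$. Partition the terminals into the *rings* $\{v:\rho\Lambda^j\le|v|<\rho\Lambda^{j+1}\}$, $j\in\mathbb Z$.

Take an edge $uv$ between terminals in an optimal solution, with $|u|\le|v|$. If its ends lie in different rings, reroute it through $O$, splitting the tour. This adds $|u|+|v|-|uv|\le2|u|$ to the length. It happens with probability at most

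$$\log_\Lambda\frac{|v|}{|u|}\le\delta\,\frac{|v|-|u|}{|u|}\le\delta\,\frac{|uv|}{|u|}.$$

Afterwards each tour serves a single ring. So for some $\rho$ the optima of the rings sum to at most $(1+2\delta)\,\mathrm{opt}$. Increasing $\rho$ until some terminal lies on the inner circle of its ring does not change the partition. It therefore suffices to try $\rho=|v|$ for each terminal $v$, solve the nonempty rings separately, and keep the best result.

Now consider one ring, with $n$ terminals. Scale it by a power of two so that $2\le|v|\le4\Lambda$. Its optimum $\mathrm{opt}'$ is then at least $4$. Move the terminals one at a time to the nearest unoccupied lattice point. Each moves by at most $n\cdot\delta^3/n^2\le\delta/n$. The result is normal, and the length of every solution changes by at most $2\delta$. We thus solve the ring with length at most $\beta(\mathrm{opt}'+2\delta)+2\delta\le(1+\delta)\beta\,\mathrm{opt}'$. Finally, $(1+\delta)(1+2\delta)\le1+4\delta$. ∎

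The second tool is a form of Arora's theorem, proved in Section 5. A *path* is a sequence of terminals. Its *diameter* is the largest distance between two of them.

**Lemma 2.** *There is a constant $K$ such that the following can be done in polynomial time on normal instances.*

*(a) Partition the terminals into at most $K$ paths, each of diameter at most $\delta^2$, with total length at most $(1+\delta)\,\mathrm{opt}$.*

*(b) Let $m$ be a constant, and let the terminals have nonnegative integer weights. Call a solution* admissible *if it has at most $m$ tours, each of weight at most $n^2$. If an admissible solution exists, find one at most $1+\delta$ times as long as the shortest.*

## 3. The linear program

**Lemma 3.** *There is a constant $C$ with the following property. Suppose the terminals of a normal instance are partitioned into at most $K$ paths, each of diameter at most $\delta^2$, with total length $H$. Then one can find in polynomial time a feasible solution of length at most*

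$$H+(1+7\delta)\,\mathrm{opt}+C.$$

*Proof.* Call the paths *sites*, and fix one terminal of each site as its *hub*. A terminal is *big* if its demand exceeds $\delta$, and *small* otherwise. For a set $X$ of terminals, let $s(X)$ be the total demand of its small members.

**Groups.** Let $g=\lceil\delta D/(KR)\rceil$. In each site, sort the big terminals by nonincreasing demand. Cut the list into *groups* $G_1,G_2,\dots$ of $g$ terminals each, except that the last may have fewer. The *size* of a group is its smallest demand. There are at most $qD$ big terminals, so the number of groups is at most $K+qD/g\le K+q^2KR$, a constant.

**Patterns.** A *pattern* $P$ consists of

- a multiset of groups, called its *slots*, whose total size $\sigma(P)$ is at most $1$; and
- one site $Z(P)$, where it will collect small terminals.

Sizes exceed $\delta$, so a pattern has fewer than $q$ slots. Hence the number of patterns is bounded by a constant $N$.

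Give $P$ one *stop* for each slot, at the hub of that group's site, and one more stop at the hub of $Z(P)$. There are at most $q$ stops. Moving each stop within its site therefore changes the length of a walk through them by at most $2q\delta^2=2\delta$. Define

$$\begin{aligned}
\mathrm{price}(P)&=2\delta+\text{the length of a shortest closed walk from $O$ through the stops},\\
\mathrm{room}(P)&=\max\{0,\;1-\delta-\sigma(P)\}.
\end{aligned}$$

Let $\mu_G(P)$ be the number of slots for the group $G$ in $P$. Solve the following linear program of constant size:

$$\begin{aligned}
\text{minimize }\ &\sum_P \mathrm{price}(P)\,x_P\quad\text{over } x\ge0,\\
\text{subject to }\ &\sum_P\mu_G(P)\,x_P\ge\#G&&\text{for every group }G,\qquad(2)\\
&\sum_{P:\,Z(P)=Z}\mathrm{room}(P)\,x_P\ge s(Z)&&\text{for every site }Z.\qquad\ \ \,(3)
\end{aligned}$$

**The value is at most $(1+6\delta)\,\mathrm{opt}$.** We build a random vector $x$, starting from zero. For each tour $T$ of an optimal solution, choose a small terminal $v\in T$ with probability $d(v)/s(T)$. If $T$ has no small terminal, let $v$ be any terminal of $T$.

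Let $P$ be the pattern with one slot for the group of each big terminal of $T$, and with $Z(P)$ the site of $v$. Then $\sigma(P)\le1-s(T)$. Let $P'$ be the pattern with the same site and no slots. Add $1$ to $x_P$ and $2\delta$ to $x_{P'}$.

Every big terminal contributes one slot for its group, so (2) holds. The room that $T$ contributes to the site of $v$ is

$$\mathrm{room}(P)+2\delta\,\mathrm{room}(P')\ \ge\ (s(T)-\delta)+2\delta(1-\delta)\ \ge\ s(T).$$

By the choice of $v$, the expected room that $T$ contributes to any site $Z$ is at least $s(T\cap Z)$. Hence $\mathbb E[x]$ satisfies (2) and (3).

Shortcutting $T$ to its big terminals and $v$, and moving these to their hubs, shows that $P$ and $P'$ each have price at most $\ell(T)+4\delta\le(1+2\delta)\ell(T)$. So $\mathbb E[x]$ has value at most $(1+2\delta)^2\,\mathrm{opt}\le(1+6\delta)\,\mathrm{opt}$.

**Rounding.** Take an optimal $x$ and create $\lceil x_P\rceil$ vehicles with pattern $P$. Every price is at most $2qR+1$. The total price of the vehicles is therefore at most

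$$(1+6\delta)\,\mathrm{opt}+N(2qR+1). \tag{4}$$

**Loading the big terminals.** In each site, put the terminals of $G_{j+1}$ into distinct slots for $G_j$, for all $j\ge1$. There are enough slots by (2), and each terminal has demand at most the size of its slot. So a vehicle with pattern $P$ receives demand at most $\sigma(P)$.

Serve each terminal of a first group $G_1$ by a tour of its own. By (1), these tours have total length at most

$$2RKg\le2\delta D+2RK\le\delta\,\mathrm{opt}+2RK. \tag{5}$$

**Loading the small terminals.** List the small terminals of each site $Z$ in path order. The vehicles with $Z(P)=Z$ come one after another, and each takes the longest prefix of the remaining list that keeps its load at most $1$.

Suppose a terminal is left over. Then every one of these vehicles was stopped by a terminal of demand at most $\delta$. Its load thus exceeds $1-\delta$, so it took small demand at least $\mathrm{room}(P)$. By (3), the vehicles together took at least $s(Z)$, a contradiction.

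**Routing.** Each vehicle follows the walk of its pattern and skips unused stops. At the stop for a slot, it visits the terminal in that slot instead of the hub. At the stop for $Z(P)$, it visits its small terminals in path order.

The resulting tour has length at most $\mathrm{price}(P)$ plus the length of the subpath of $Z(P)$ from the vehicle's first small terminal to its last. These subpaths are disjoint, so their total length is at most $H$. Adding (4) and (5) proves the lemma with $C=N(2qR+1)+2RK$. ∎

## 4. Proof of the theorem

Consider a normal instance.

**Case $D>qC$.** By (1), $C\le\delta\,\mathrm{opt}$. Lemmas 2(a) and 3 give a feasible solution of length at most $(2+9\delta)\,\mathrm{opt}$.

**Case $D\le qC$.** Two tours of demand at most $1/2$ can be merged at no cost. So some optimal solution has at most $2D+1\le m:=2qC+1$ tours. This solution is admissible for the weights $\lfloor n^2d(v)\rfloor$. Lemma 2(b) therefore finds a solution of length at most $(1+\delta)\,\mathrm{opt}$ in which every tour has weight at most $n^2$, and hence demand at most $1+1/n$.

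If one of its tours $T$ has demand above $1$, then $T$ contains a terminal $v$ with $d(v)>1/n$. Removing $v$ makes $T$ feasible, and serving $v$ alone costs $2|v|\le\ell(T)$. We obtain a feasible solution of length at most $(2+2\delta)\,\mathrm{opt}$.

By Lemma 1, the ratio on arbitrary instances is at most $(1+4\delta)(2+9\delta)\le2+35\delta$. Take $q\ge35/\varepsilon$. ∎

**Remark.** The second theorem of [10], an approximation scheme when all demands are bounded below by a positive constant, also follows. Choose $\delta$ below that constant. There are then no small terminals, so the term $H$ in Lemma 3 disappears. If $D\le qC$, then $n\le q^2C$ and exhaustive search applies.

## 5. Proof of Lemma 2

Rescale so that the lattice has spacing $1$, and let $L$ be the least power of two exceeding $2Rq^3n^2$. Translate so that the depot and the terminals have the form $(i+\frac12,\,j+\frac1{\sqrt2})$ with integers $0\le i,j<L$. The irrational offset ensures that no segment between two of these points contains an integer point.

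For a *shift* $(a,b)\in\{0,\dots,L-1\}^2$, form a quadtree by repeatedly quartering the square $[-a,2L-a]\times[-b,2L-b]$ down to unit squares, called *pixels*. A *run* of a tour in a square is a maximal block of consecutive terminals of the tour that lie in the square. Put $r=16q$ and $\kappa=8r+1$. A tour is *light* if it has at most $\kappa$ runs in every square of the quadtree.

**Claim.** *Let $T$ be a tour and let the shift be uniformly random. Then $T$ can be reordered into a light tour of expected length at most $(1+\delta)\ell(T)$.*

*Proof.* The tour crosses the integer grid lines at most $2\ell(T)$ times. Subdivide it at each crossing by two coincident vertices, one belonging to each adjacent pixel, joined by a *link* of length zero. Every other edge now has both ends in one pixel. Sort the crossings along each grid line, breaking ties arbitrarily.

A *cut* is the common side of two sibling squares. Each crossing lies on exactly one cut. On a cut of length $\lambda$, break the sorted list of crossings at every gap longer than $\lambda/r$. This gives at most $r$ *bundles*.

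*Patching.* Treat the bundles one at a time. Let a bundle have links $u_1v_1,\dots,u_tv_t$, in order, with all $u_i$ on the same side. Replace these links by the U-shaped path

$$u_1u_2\cdots u_t\,v_t\cdots v_2v_1.$$

The graph stays connected. Its odd-degree vertices are even in number and all lie on this path. Pair them consecutively along the path, and double the subpath between each pair. All degrees are now even again. The added length is at most four times the sum of the gaps inside the bundle.

At the end, take an Euler tour starting at $O$ and shortcut it to the terminals.

*Length.* Let $\lambda\le L$ be a power of two. The line $x=k$ carries a cut of length $\lambda$ only if $\lambda$ divides $k+a$, which has probability $1/\lambda$. Horizontal lines behave in the same way.

A gap of length $h>0$ between consecutive crossings lies inside a bundle only if its line carries a cut of length $\lambda\ge rh$. Summing $1/\lambda$ over these powers of two bounds the probability by $2/(rh)$. So each gap adds at most $4h\cdot2/(rh)=8/r$ in expectation. The total is at most $16\,\ell(T)/r=\delta\,\ell(T)$.

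*Lightness.* Fix a square $Q$. An edge with exactly one end in $Q$ belongs to the U-shaped path of some bundle, on the cut between two siblings. Since that path has vertices both inside and outside $Q$, the square $Q$ is contained in one of the two siblings, and the cut contains a side of $Q$. Thus at most $4$ cuts, and so at most $4r$ bundles, are involved.

On each such path the vertices in $Q$ are consecutive. So at most two of its edges leave $Q$, or four after doubling. In total at most $16r$ edges leave $Q$, and the Euler tour visits $Q$ in at most $8r+1$ stretches. Shortcutting does not increase this number. ∎

**Proof of Lemma 2(b).** Apply the Claim to each tour of a shortest admissible solution. For some shift, this gives an admissible solution of light tours that is at most $1+\delta$ times as long. We try all $L^2$ shifts. For each, the following dynamic program finds a shortest admissible solution of light tours.

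A *partial solution* for a square partitions the terminals in that square into paths and assigns each path to one of $m$ vehicles. Each vehicle must receive at most $\kappa$ paths, of total weight at most $n^2$. The *signature* records, for each vehicle, its total weight and the pair (first terminal, last terminal) of each of its paths. There are at most $(n^2+1)^{(\kappa+1)m}$ signatures, a polynomial number.

Process the $O(L^2)$ squares from the bottom up. A pixel contains at most one terminal, so we store all its partial solutions. For a larger square, consider every choice of one stored partial solution per child. Concatenate paths of the same vehicle in every way that yields a partial solution. There are at most $4\kappa m$ paths, so the number of ways is bounded by a constant. Store a shortest result for each signature.

At the root, take the entries with at most one path per vehicle, join the ends of each path to $O$, and return the shortest result. It is admissible and its tours are light, by construction.

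To see that it is shortest, take any admissible solution of light tours. Its runs in a square form a partial solution, obtained by concatenating its runs in the children. The length added by a concatenation depends only on the ends of the paths. By induction, every square stores a partial solution with the same signature and no greater length. ∎

**Proof of Lemma 2(a).** Concatenating the tours of an optimal solution gives a single tour of length at most $\mathrm{opt}$. So the algorithm above, with $m=1$ and all weights zero, finds a light tour through all terminals of length at most $(1+\delta)\,\mathrm{opt}$.

Return to the original scale, where pixels have side $\delta^3/n^2\le\delta^2/2$. Take the level of the quadtree whose squares have side in $(\delta^2/4,\delta^2/2]$. Each of these squares has diameter below $\delta^2$, and at most $(8Rq^2+2)^2$ of them contain terminals. The runs of the tour in these squares are the required paths, with $K=\kappa(8Rq^2+2)^2$. ∎
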